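\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{etoolbox}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\AtEndEnvironment{remark}{\null\hfill$\diamond$}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lo}{\operatorname{Lo}}
\newcommand{\nsc}{\operatorname{nsc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bM}{{\mathbf M}}

\title{Finiteness of rank for Grassmann convexity via one Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grassmann convexity conjecture predicts that a Wronskian of $k$
independent solutions of a disconjugate equation of order $n$ has at most
$k(n-k)$ real zeros. Working in a discrete model, Saldanha, Shapiro and
Shapiro obtained the upper bound $2^{3-k}(n-k+1)^{2k-3}$ for $2<k<n$.
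We give a short self-contained proof of their theorem, using one three-term
Pl\"ucker relation and a count of signs.
The proof yields the bound $(n-k+1)^k$, which is smaller as soon as
$k>3$ and $n>k+1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Consider a real linear homogeneous differential equation of order $n$ which is
\emph{disconjugate} on an interval: a nontrivial solution has fewer than $n$
zeros there, multiplicities included. According to the Grassmann convexity
conjecture of B.~Shapiro and M.~Shapiro \cite{ShSh}, the Wronskian of $k$
independent solutions then has at most $k(n-k)$ zeros in the interval.
Saldanha, Shapiro and Shapiro proved the case $k=2$ in \cite{SaShSh}, where
they also showed that the value $k(n-k)$ is attained for all $k$ and $n$.
In \cite{Fin} they found an explicit upper bound for general $k$.
The purpose of this note is to give a simpler proof of that bound.

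\smallskip
We work in the discrete model of \cite{Fin}.
Let $M\in\RR^{k\times n}$ have columns $v_1,\ldots,v_n$, and put
$m_\bullet(M)=\det(v_1,\ldots,v_k)$.
A \emph{positive elementary move} of index $j$, where $1\le j<n$,
replaces $v_j$ by $v_j+tv_{j+1}$ for some $t>0$ and keeps the other columns.
Let $\cC^\ast$ be the set of matrices whose $k\times k$ minors are all nonzero.
A sequence $\bM=(M_s)_{0\le s\le\ell}$ in $\cC^\ast$ is \emph{convex} if each
$M_{s+1}$ arises from $M_s$ by such a move. Its \emph{number of sign changes} is
\[ \nsc(\bM)=\bigl|\{\,0\le s<\ell \;:\;
m_\bullet(M_s)\,m_\bullet(M_{s+1})<0\,\}\bigr|. \]
In this model the conjecture reads $\nsc(\bM)\le k(n-k)$.

\begin{theorem}
\label{theorem:main}
Let $0<k<n$. Every convex sequence $\bM$ of $k\times n$ matrices satisfies
\begin{equation}
\label{equation:main}
\nsc(\bM)<(n-k+1)^k.
\end{equation}
In particular, if $2<k<n$ then
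\begin{equation}
\label{equation:old}
\nsc(\bM)<\frac{(n-k+1)^{2k-3}}{2^{k-3}}.
\end{equation}
\end{theorem}

Inequality \eqref{equation:old} is Theorem~1 of \cite{Fin}.
The proof given there lowers $k$ by normalizing the columns with a generic
linear form and taking consecutive differences. It tracks two types of moves
by means of prerank functions, and its induction starts from the theorem of
\cite{SaShSh} for $k=2$, which in turn rests on an analysis of cyclic words.
We keep from \cite{Fin} the plan of an induction driven by a step lemma,
but need none of these ingredients. Instead we follow the signs of four minors:
\begin{equation}
\label{equation:minors}
\begin{aligned}
A&=\det(v_1,\ldots,v_k), &\qquad B&=\det(v_1,\ldots,v_{k-1},v_n),\\
C&=\det(v_2,\ldots,v_{k+1}), & D&=\det(v_2,\ldots,v_k,v_n).
\end{aligned}
\end{equation}
(For $k=1$ these are $A=v_1$, $C=v_2$ and $B=D=v_n$.)
Here $A=m_\bullet$, while $B$, $C$ and $D$ play the role of $m_\bullet$ for
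smaller matrices. A Pl\"ucker relation shows that $A$ changes sign at most
once more than the other three together.

The complete proof is in Sections \ref{section:ranks} and \ref{section:step}.
It does not settle the conjecture; see Remark~\ref{remark:delannoy} for what
else it gives.

\section{Discrete and continuous versions}
\label{section:discrete}

This section gives context and is not used in the proof.
A smooth curve in the group $\Lo_n^1$ of unipotent lower triangular matrices is
\emph{convex} if its columns satisfy $\dot v_j=\beta_jv_{j+1}$ for $j<n$, with
positive functions $\beta_j$. By Lemma~2.1 of \cite{Fin}, an upper bound for
$\nsc$ over all convex sequences also bounds the number of distinct zeros of
the lower left $k\times k$ minor along any convex curve.
Thus Theorem~\ref{theorem:main} carries over to curves.

The idea of our argument is easiest to see in this setting.
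If the minors \eqref{equation:minors} are formed from the last $k$ rows of a
convex curve, then $(A/D)^{\textstyle\cdot}=\beta_kBC/D^2$ wherever $D\ne0$.
By Rolle's theorem, a closed interval joining two zeros of $A$ contains a zero
of $B$, $C$ or $D$. This derivative formula is a form of Jacobi's identity for
Wronskians, and combining that identity with Rolle's theorem is a classical
device. It appears in P\'olya \cite{Polya}; for related counts of zeros
see \cite{VvdP, KPT, GG}. The point here is the choice of the denominator $D$,
which makes all three auxiliary minors smaller instances of the same problem.

\section{Ranks}
\label{section:ranks}

Following \cite{Fin}, let $r(k,n)$ be the supremum of $\nsc(\bM)$ over convex
sequences of $k\times n$ matrices. We allow $0\le k\le n$, with the empty
determinant equal to $1$. Since moves preserve the determinant of a square
matrix,
\begin{equation}
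\label{equation:base}
r(0,n)=r(n,n)=0.
\end{equation}

\begin{lemma}
\label{lemma:smaller}
Let $0<k<n$. Along a convex sequence of $k\times n$ matrices, the minors
$B$, $C$, $D$ change sign at most $r(k-1,n-1)$, $r(k,n-1)$, $r(k-1,n-2)$
times, respectively.
\end{lemma}

\begin{proof}
No move alters the nonzero column $v_n$. Multiplying the whole sequence on the
left by one invertible matrix preserves moves and sign changes of maximal
minors, so we may assume $v_n=e_k$. Now delete from every matrix
\[ \text{(b) the last row and last column;}\qquad
\text{(c) the first column;}\qquad \text{(d) all three.} \]
The maximal minors of the resulting matrices are maximal minors of the original
one, hence nonzero, and their values of $m_\bullet$ are $B$, $C$, $D$,
respectively. A move of index $n-1$ has no effect in cases (b) and (d), and a
move of index $1$ has no effect in cases (c) and (d). Every other move induces a
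positive elementary move. Discarding repetitions, we obtain convex sequences of
sizes $(k-1)\times(n-1)$, $k\times(n-1)$ and $(k-1)\times(n-2)$.
\end{proof}

\section{Step lemma}
\label{section:step}

Theorem~\ref{theorem:main} is a consequence of the following recursion.

\begin{lemma}
\label{lemma:step}
If $0<k<n$ then
\[ r(k,n)\le 1+r(k-1,n-1)+r(k,n-1)+r(k-1,n-2). \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Write $d=n-k$. We show by induction on $n$ that $r(k,n)\le(d+1)^k-1$ for
$0\le k\le n$. If $k=0$ or $d=0$, this is \eqref{equation:base}.
Otherwise Lemma~\ref{lemma:step} and the induction hypothesis give
\[ r(k,n)\le (d+1)^{k-1}+(d+1)\,d^{k-1}-2. \]
For $k=1$ the right side equals $d$. For $k\ge2$ it is at most $(d+1)^k-2$,
because $(d+1)\,d^{k-1}\le d\,(d+1)^{k-1}$. This proves \eqref{equation:main}.
For $2<k<n$, the right side of \eqref{equation:old} is that of
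\eqref{equation:main} multiplied by $((d+1)/2)^{k-3}\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:step}]
Consider one move of a convex sequence, and mark values after the move with a
prime. Only a move of index $k$ can alter $A$. For such a move, which replaces
$v_k$ by $w=v_k+tv_{k+1}$, we have
\begin{equation}
\label{equation:plucker}
B'=B,\qquad C'=C,\qquad A'D-AD'=t\,BC.
\end{equation}
The first two equalities are clear, and so is the third if $k=1$.
For $k\ge2$, put $\langle x,y\rangle=\det(x,v_2,\ldots,v_{k-1},y)$.
This is an area form on the plane
$\RR^k/\operatorname{span}(v_2,\ldots,v_{k-1})$,
so it satisfies the Pl\"ucker relation
\[ \langle v_1,w\rangle\langle v_k,v_n\rangle
-\langle v_1,v_k\rangle\langle w,v_n\rangle
=\langle v_1,v_n\rangle\langle v_k,w\rangle. \]
With $\epsilon=(-1)^k$, the six brackets are, in order,
$A'$, $\epsilon D$, $A$, $\epsilon D'$, $B$, $\epsilon tC$.
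This proves \eqref{equation:plucker}.

Let $P=ABCD$, which is never zero. Write $[\,\cdot\,]$ for $1$ or $0$ according
as the enclosed statement is true or false. We claim that every move satisfies
\begin{equation}
\label{equation:count}
[AA'<0]\le[BB'<0]+[CC'<0]+[DD'<0]+[P<0]-[P'<0].
\end{equation}
There are three cases; in the last two, \eqref{equation:plucker} applies.
\begin{enumerate}
\item \emph{$A$ keeps its sign.}
If $P$ changes sign then so does one of $B$, $C$, $D$.
Hence the right side is nonnegative.
\item \emph{$A$ and $D$ both change sign.}
Then $P$ keeps its sign, and both sides equal~$1$.
\item \emph{$A$ changes sign and $D$ does not.}
Then $A'D$ and $-AD'$ both have the sign of $-AD$, and therefore so does
their sum $tBC$. Thus $P<0<P'$, and again both sides equal~$1$.
\end{enumerate}
Now add \eqref{equation:count} over all moves of the sequence.
The left sides add up to $\nsc(\bM)$, and the terms involving $P$ telescope to
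at most $1$. The remaining three sums are bounded by Lemma~\ref{lemma:smaller}.
\end{proof}

\begin{remark}
\label{remark:delannoy}
The recursion can be solved exactly. The Delannoy numbers
$\delta(k,d)=\sum_{i\ge0}2^i\binom ki\binom di$ are determined by
$\delta(k,0)=\delta(0,d)=1$ and
\[ \delta(k,d)=\delta(k-1,d)+\delta(k,d-1)+\delta(k-1,d-1); \]
see \cite{Comtet}. By \eqref{equation:base} and Lemma~\ref{lemma:step}, the
numbers $2r(k,k+d)+1$ have the same boundary values and satisfy this relation
with $\le$ in place of $=$. Consequently
\[ r(k,n)\le\frac{\delta(k,n-k)-1}{2}
=k(n-k)+\sum_{i\ge2}2^{i-1}\binom ki\binom{n-k}{i}. \]
This bound is symmetric under $k\leftrightarrow n-k$, and its first term is the
conjectured value. Induction also gives $\delta(k,d)\le(1+\sqrt2)^{k+d}$, so
$r(k,n)<\frac12(1+\sqrt2)^n$ for all $k$.

For $k=2$ and $n>3$ our bound is weaker than the exact value $r(2,n)=2(n-2)$,
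due to \cite{SaShSh} (see Section~3 of \cite{Fin}). Inserting that value in
Lemma~\ref{lemma:step} gives $r(3,n)\le r(3,n-1)+4(n-3)-1$, whence
$r(3,n)\le(n-3)(2n-5)$. This replaces the cubic bound of \cite{Fin} by a
quadratic one; the conjectured value is $3(n-3)$.
\end{remark}

\end{document}
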